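\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\HH{\mathbb{H}^2}
\newcommand\RP{\mathbb{R}P^2}
\newcommand\rk{r_{\chi,n}^k}
\DeclareMathOperator{\Area}{Area}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introbound}{Proposition \ref{bound}}
\newtheorem*{introattained}{Theorem \ref{attained}}
\newtheorem*{introsharp}{Theorem \ref{sharp}}
\newtheorem*{compactness}{Compactness theorem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Short proofs of the disk packing bounds for hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive DeBlois's bound on the radius of $k$ equal disks packed in a finite-area hyperbolic surface from one elementary estimate for a Voronoi cell. We also give short proofs of his results on its sharpness, correct one case of them, and determine exactly when the bound is sharp.
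\end{abstract}

\maketitle

A \emph{packing} of a hyperbolic surface is a family of embedded open disks, no two of which meet. Here the disks of a packing always have equal radii. Hyperbolic surfaces are complete, of finite area, and connected unless we say otherwise. They need not be orientable. We are concerned with the following problem.

\begin{question}\label{main}
How large can the disks be in a packing by $k$ disks of a hyperbolic surface with Euler characteristic $\chi$ and $n$ cusps?
\end{question}

For closed surfaces, an upper bound comes from the density estimates of L.~Fejes T\'oth \cite{FT} and B\"or\"oczky \cite{Bor}, and Bavard showed that it is sharp when $k=1$ \cite{Bavard}. Cusps waste area that these estimates do not detect. DeBlois accounted for it with his theory of the centered dual complex, first for one disk on an orientable surface \cite{DeB15} and then in general \cite{DeB}. The extension to surfaces with boundary \cite{DR} uses the same theory. Gendulphe treated $k=1$ by a variational method on Teichm\"uller space \cite{Gen}.

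This paper gives simpler proofs of the three main results of \cite{DeB}. A \emph{horocyclic ideal triangle} has one ideal vertex, and two finite vertices on a horocycle centered there. Put
\[ \alpha(r)=2\sin^{-1}\Big(\frac{1}{2\cosh r}\Big),\qquad \beta(r)=\sin^{-1}\Big(\frac1{\cosh r}\Big). \]
These are the angle of an equilateral triangle of side $2r$ and the nonzero angle of a horocyclic ideal triangle with compact side $2r$. Define $\rk$ by $f(\rk)=2\pi$, where
\begin{equation}\label{f}
f(r)=\Big(6-\frac{6\chi+3n}{k}\Big)\alpha(r)+\frac{2n}{k}\,\beta(r).
\end{equation}
A hyperbolic surface has $\chi<0$ and $\chi+n\le2$, so the coefficient of $\alpha$ is positive. Thus $f$ decreases strictly from $2\pi(1-\chi/k)$ to $0$, and $\rk$ is well defined.

\newcommand\Bound{Let $F$ be a hyperbolic surface with Euler characteristic $\chi$ and $n$ cusps. If $F$ has a packing by $k$ disks of radius $r$, then $r\le\rk$.

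A set $S\subset F$ of $k$ points is the set of centers of a packing of radius $\rk$ if and only if it is the vertex set of an edge-to-edge decomposition of $F$ into equilateral triangles and exactly $n$ horocyclic ideal triangles, with all compact sides of length $2\rk$. Each non-compact cell of the Delaunay tessellation of $S$ is then a monogon around a cusp, and the decomposition is this tessellation with each monogon cut along the ray from its vertex to its cusp.}
\begin{introbound}\Bound\end{introbound}

Following Fejes T\'oth (see \cite{FT,Lag}), we compare a Voronoi cell with a concentric disk whose radius is the circumradius of the equilateral triangle. What we add is that every infinite ray in the cell forces, by convexity, a definite amount of extra area. Each cusp supplies a ray, and the total is exactly the required bound. For $k=1$, Girondo--Mu\~noz deduced the shape of the extremal Voronoi cell from the decomposition \cite{GM}. Our argument runs in the other direction.

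The second result is \cite[Theorem 3.4]{DeB}, with a correction.

\newcommand\Attained{Let $\Sigma$ be a closed surface, orientable or not, with $n\geq 0$ points removed, and suppose $\chi=\chi(\Sigma)<0$. If $k$ divides $n$ and $6\chi$, and $(\chi,n,k)\ne(-1,2,2)$, then some hyperbolic surface homeomorphic to $\Sigma$ has a packing by $k$ disks of radius $\rk$.}
\begin{introattained}\Attained\end{introattained}

The triple $(-1,2,2)$ describes two disks on a twice-punctured projective plane. It is not excluded in \cite{DeB}, but the conclusion is false for it, as Lemma \ref{necessary} shows.

The closed case of Theorem \ref{attained} goes back to Edmonds--Ewing--Kulkarni \cite{EEK}; see also \cite{Gir,GR}. We do not use these results, but we borrow three ideas: branched covers from \cite{EEK}, the reduction to $k\in\{1,2,3,6\}$ by unbranched covers as in Girondo--Reyes \cite{GR}, and the insertion of cusps along edges from \cite{DeB}. Beyond standard models of surfaces, we then need only three blocks with two faces each.

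The third result contains \cite[Theorem 4.4]{DeB}. It also answers \cite[Question 0.2]{DeB}, which asks whether the bound can be attained without the divisibility conditions.

\newcommand\Sharp{Among hyperbolic surfaces with Euler characteristic $\chi$ and $n$ cusps, the following are equivalent:
\begin{enumerate}
\item $\rk$ is sharp, that is, it is the supremum of the radii of packings by $k$ disks;
\item $\rk$ is attained;
\item $k$ divides $n$ and $6\chi$, and $(\chi,n,k)\neq(-1,2,2)$.
\end{enumerate}
In particular, for given $\chi$ and $n$ they hold for only finitely many $k$.}
\begin{introsharp}\Sharp\end{introsharp}

In \cite{DeB}, the implication from (1) to (2) comes from proving, with strip deformations, that the packing radius always has a maximum on moduli space. We neither need nor reprove that auxiliary result. Pinching a curve creates cusps, and cusps cost area, so packings whose radii tend to $\rk$ cannot degenerate. This step uses the standard compactness theorem for hyperbolic surfaces, recalled in Section \ref{three}. Everything else is elementary.

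The exceptional triple leaves a concrete instance of Question \ref{main} unanswered.

\begin{question}
What is the largest radius of two disks packed in a twice-punctured projective plane?
\end{question}

\section{Voronoi cells and decompositions of surfaces}\label{one}

In this section we bound the area of one Voronoi cell, and then prove Proposition \ref{bound} by summing over the cells. Fix $r>0$, write $\alpha=\alpha(r)$ and $\beta=\beta(r)$, and let $R$ be the circumradius of an equilateral triangle of side $2r$.

In polar coordinates about a point $o\in\HH$, a region with radial function $\rho(\varphi)$ has area $\int(\cosh\rho-1)\,d\varphi$. A geodesic at distance $r$ from $o$, nearest to $o$ in direction $0$, has radial function $p$ given by
\[ \tanh p(\varphi)=\frac{\tanh r}{\cos\varphi},\qquad|\varphi|<\beta. \]
The function $p$ increases on $[0,\beta)$, and $p(\alpha/2)=R$. The region between $o$ and this geodesic with $0\le\varphi\le\alpha/2$ is a triangle $T$ with angles $\alpha/2,\pi/2,\pi/3$, one sixth of the equilateral triangle. With $0\le\varphi\le\beta$ it is a triangle $T_\infty$ with angles $\beta,\pi/2,0$, one half of the horocyclic ideal triangle. Their areas give
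\[ \int_0^{\alpha/2}\cosh p\,d\varphi=\frac\pi6,\qquad\int_0^{\beta}\cosh p\,d\varphi=\frac\pi2 . \]
So $\mu=\pi/(3\alpha)$ is the mean of $\cosh p$ on $[0,\alpha/2]$, and $\mu<\cosh R$. Define
\begin{equation}\label{AB}
A=2\pi(\mu-1),\qquad B=\pi-2\mu\beta=2\int_{\alpha/2}^{\beta}(\cosh p-\mu)\,d\varphi .
\end{equation}
The integral shows that $B>0$, and $\beta>\alpha/2$ shows that $B<2\pi/3$.

\begin{lemma}\label{cell}
Let $X\subset\HH$ have pairwise distances at least $2r$, and let
\[ V=\{y\in\HH : d(y,o)\le d(y,x)\text{ for all }x\in X\} \]
be the Voronoi cell of a point $o\in X$. If $V$ contains $m\ge0$ given distinct geodesic rays from $o$, then
\[ \Area(V)\ge A+mB. \]
If equality holds, then $V$ is a finite-sided polygon whose sides all touch the circle of radius $r$ about $o$, whose finite vertices are at distance $R$ from $o$, and whose ideal vertices are the ends of the $m$ rays.
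\end{lemma}

\begin{proof}
The cell $V$ is closed and convex, and its sides lie on geodesics at distance at least $r$ from $o$. Let $\rho(\varphi)\in[r,\infty]$ be its radial function. For a set $I$ of directions put
\[ E(I)=\int_I(\cosh\rho-\mu)\,d\varphi . \]
We must show that $E$ is at least $mB$ on the whole circle of directions.

A finite vertex of $V$ is equidistant from $o$ and two other points of $X$. Two of these three points subtend an angle of at most $2\pi/3$ at the vertex, so the common distance is at least $R$. Hence $\partial V$ meets the open disk of radius $R$ about $o$ in disjoint chords. Each subtends an angle $2\delta\le\alpha$ at $o$. Measuring directions from the midpoint of such a chord, we have
\[ \tanh\rho(s\delta)=\tanh R\,\frac{\cos\delta}{\cos s\delta},\qquad -1<s<1 . \]
The logarithmic derivative of the right side in $\delta$ is $s\tan s\delta-\tan\delta<0$. So the mean of $\cosh\rho$ over the directions of the chord decreases strictly with $\delta$, and it equals $\mu$ when $\delta=\alpha/2$. In all other directions $\cosh\rho\ge\cosh R>\mu$. This proves:
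\begin{itemize}
\item[$(*)$] If $I$ is the whole circle, or an arc with $\rho\ge R$ at both ends, then $E(I)\ge0$. Equality forces the part of $\partial V$ over $I$ to be a chain of chords of the circle of radius $R$, each at distance $r$ from $o$.
\end{itemize}
This settles the case $m=0$. If $m>0$, the rays cut the circle into $m$ arcs. It is enough to show that each such arc $I=[0,\theta]$ has $E(I)\ge B$.

Suppose $\theta\le2\beta$. Then $\theta<\pi$, and $V$ contains the triangle spanned by the two rays, which has area $\pi-\theta$. So $E(I)\ge\pi-\mu\theta\ge B$. Equality forces $\theta=2\beta$, and forces the part of $\partial V$ over $I$ to be the third side of this triangle, which is then at distance $r$ from $o$.

Suppose $\theta>2\beta$. The ray in direction $0$ and the point at distance $r$ in direction $\beta$ span a copy of $T_\infty$ in $V$. Thus $\rho(\varphi)\ge p(\beta-\varphi)\geq R$ on $J=(0,\beta-\alpha/2]$, and $E(J)\ge B/2$ by \eqref{AB}. The same holds at the other end of $I$, and $(*)$ applies to the arc left in the middle. So $E(I)\ge B$. Equality forces $\rho(\varphi)=p(\beta-\varphi)$ on $J$, likewise at the other end, and a chain of chords as in $(*)$ between them. The first and last chords then prolong the two infinite sides, so $V$ has the stated form.
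\end{proof}

\begin{lemma}\label{area}
If a hyperbolic surface $F$ with $n$ cusps has a packing by $k\ge0$ disks of radius $r$, then $\Area(F)\ge kA+nB$.
\end{lemma}

\begin{proof}
Let $\chi=\chi(F)$. We have $n\le2-\chi\le-3\chi$, so $\Area(F)=-2\pi\chi\ge2\pi n/3\ge nB$. This is the case $k=0$.

For $k>0$, let $S$ be the set of centers and $X$ its preimage in the universal cover $\HH$. The points of $X$ are at least $2r$ apart. Choose one lift of each center. The Voronoi cells $V_1,\dots,V_k$ of these lifts have total area $\Area(F)$.

Given a cusp, take shortest paths from $S$ to a sequence of points tending to it. The complement of the cusp neighborhoods is compact, so after a bounded time all these paths stay in the neighborhood of the given cusp. A subsequence therefore converges to a ray that runs out this cusp and realizes the distance to $S$ at each of its points. It lifts to a ray in some $V_j$, starting at the center. Different cusps give different rays. Now sum Lemma \ref{cell} over the $V_j$, using these $n$ rays.
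\end{proof}

With $S$ and $X$ as above, the two-cells of the \emph{Delaunay tessellation} of $S$ are the projections of the convex hulls of the sets $X\cap C$, where $C$ is a circle or horocycle that passes through at least three points of $X$ and encloses none \cite{DeBDel}.

\begin{proposition}\label{bound}\Bound\end{proposition}

\begin{proof}
Substituting $\Area(F)=-2\pi\chi$ and $\pi=3\alpha\mu$ gives
\begin{equation}\label{identity}
\Area(F)-kA-nB=k\mu\,\big(f(r)-2\pi\big).
\end{equation}
By Lemma \ref{area}, $f(r)\ge2\pi$, and so $r\le\rk$.

Suppose $r=\rk$. Then equality holds in Lemma \ref{cell} for every $V_j$. Cut each cell along the segments and rays from its center to its points of tangency and to its vertices. This divides $F$ into copies of $T$ and exactly $2n$ copies of $T_\infty$. They meet edge to edge, because the point of tangency on a Voronoi edge is the midpoint of the two adjacent centers. Six copies of $T$ surround each finite Voronoi vertex and form an equilateral triangle of side $2r$. The copies of $T_\infty$ pair off along Voronoi edges into $n$ horocyclic ideal triangles. This is the required decomposition. Each cusp receives just one horocyclic ideal triangle, whose infinite sides are therefore identified to form a monogon.

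The circles and horocycles $C$ in the definition above are those centered at the finite and ideal Voronoi vertices, and $X\cap C$ consists of the points whose cells have that vertex. The convex hull of $X\cap C$ is thus the equilateral triangle around a finite vertex, or the union of the horocyclic ideal triangles at an ideal one. So the Delaunay two-cells are our equilateral triangles and monogons.

Conversely, let $S$ be the vertex set of any decomposition as in the statement, and let $r=\rk$. In either kind of triangle, the perpendicular bisector of a compact side $vw$ runs to the third vertex. It separates the open disk of radius $r$ about $v$ from the one about $w$, and from the side opposite $v$. So the sectors of radius $r$ at the corners lie in the triangle and are disjoint, and they assemble into a packing centered at $S$. Each compact edge of the given decomposition joins the centers of tangent disks, so it is an edge of the decomposition constructed above from this packing. By area the two decompositions have equally many triangles, hence equally many compact edges. They therefore coincide.
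\end{proof}

\section{Examples attaining the bound}\label{two}

Theorem \ref{attained} reduces to a combinatorial statement. A \emph{tiling} of a closed connected surface $M$ is a presentation of $M$ as a finite set of triangles and monogons with their sides glued in pairs. The \emph{valence} of a vertex is the number of corners there. A \emph{$(k,l)$-tiling} has $k$ vertices, all of the same valence, with exactly $l$ monogons at each.

If a tiling has $k$ vertices, $n$ monogons and $t$ triangles, then it has $(3t+n)/2$ edges. Writing $\chi=\chi(M)-n$, Euler's formula gives
\begin{equation}\label{euler}
t=2k-2\chi-n .
\end{equation}

\begin{proposition}\label{geom}
Suppose $M$ has a $(k,l)$-tiling, and let $n=kl$ and $\chi=\chi(M)-n$. If $\chi<0$, then $M$ with $n$ points removed has a hyperbolic structure with a packing by $k$ disks of radius $\rk$.
\end{proposition}

\begin{proposition}\label{tilings}
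Let $k\ge1$ divide $6\chi(M)$, and let $l\ge0$ satisfy $kl>\chi(M)$. Then $M$ has a $(k,l)$-tiling, unless $M=\RP$ and $(k,l)=(2,1)$.
\end{proposition}

Taking $M$ to be $\Sigma$ with its punctures filled in, and $l=n/k$, we obtain the second main result.

\begin{theorem}\label{attained}\Attained\end{theorem}

\subsection{Hyperbolic surfaces from tilings}
This is the usual gluing construction, as in \cite{DeB}.

\begin{proof}[Proof of Proposition \ref{geom}]
Let $r=\rk$. Make each triangle equilateral of side $2r$. Replace each monogon by a horocyclic ideal triangle with compact side $2r$, with its infinite sides glued by a parabolic isometry, so that it contains a complete cusp. By \eqref{euler}, the angle at each vertex is $(3t/k)\alpha+2l\beta=f(r)=2\pi$. The result is therefore a hyperbolic surface, and Proposition \ref{bound} provides the packing.
\end{proof}

\subsection{Constructing tilings}
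We use three blocks and two operations.

\begin{example}[The blocks]\label{blocks}
Each block has just two vertices $a$ and $b$, and its boundary consists of two edges joining them. We record the numbers of corners at $a$ and at $b$.
\begin{itemize}
\item $P$ is a triangle with corners $a,a,b$, with a monogon glued to its side $aa$. It is a disk, with corner counts $(3,1)$.
\item $Q$ is $P$ with the monogon replaced by the M\"obius band made from one triangle with boundary word $xxc$. It is a M\"obius band, with counts $(5,1)$.
\item $U$ is a square with corners $a,b,a,b$, divided by the diagonal $aa$, with one pair of opposite sides glued so that the labels match. It is a M\"obius band, with counts $(4,2)$.
\end{itemize}
A prime will indicate that $a$ and $b$ are exchanged. A \emph{sum} of blocks is the tiling obtained by cutting a sphere into lunes with poles $a$ and $b$, and replacing the lunes by the blocks. Its valences are the sums of the corner counts. Its surface is a sphere with one crosscap for each M\"obius band used.
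\end{example}

\begin{lemma}\label{add}
If $M$ has a $(k,l)$-tiling, then it has a $(k,l+1)$-tiling.
\end{lemma}

\begin{proof}
The one-skeleton is a regular graph, possibly with loops and multiple edges. By Hall's marriage theorem there is a permutation $\sigma$ of its vertices such that each $v$ is joined to $\sigma(v)$ by an edge. For each $v$ in turn, slit such an edge open and insert $P$, with $a=v$ and $b=\sigma(v)$. Every vertex gains one monogon and $3+1$ corners.
\end{proof}

The second operation is to lift a $(k,0)$-tiling through a cover of degree $e$, which gives an $(ek,0)$-tiling. It is classical that if $\chi(M)\le0$ and $e$ divides $\chi(M)$, then $M$ covers some closed surface with degree $e$. Indeed, the torus and the Klein bottle cover themselves with every degree. A closed surface of negative Euler characteristic has cyclic covers of every degree with its own orientability type: cut along a non-separating two-sided curve, chosen to miss a crosscap if there is one. This leaves only the case that $M$ is orientable and $\chi(M)/e$ is odd, where we compose such a cover of degree $e/2$ with an orientation double cover.

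\begin{proof}[Proof of Proposition \ref{tilings}]
By Lemma \ref{add}, it is enough to find a $(k,l_0)$-tiling with $l_0\le l$. If $\chi(M)\le0$ we will find a $(k,0)$-tiling. Using a cover of degree $\gcd(k,\chi(M))$, we may then assume that $k$ is coprime to $\chi(M)$, so that $k$ divides $6$.

If $\chi(M)>0$ and $k>3$, then either $M$ is the sphere and $k\in\{4,6,12\}$, or $M=\RP$ and $k=6$. The tetrahedron, the octahedron, the icosahedron and its antipodal quotient are $(k,0)$-tilings of these. Four cases remain.

\smallskip\noindent\textbf{Case $k=1$.}
Let $w$ be the standard one-vertex polygon word for $M$, of length $4-2\chi(M)$; it is empty for the sphere. The polygon with boundary word $wc_1\cdots c_l$ has at least three sides. Triangulate it by diagonals and glue a monogon to each $c_i$.

\smallskip\noindent\textbf{Case $k=3$.}
Consider the double of a triangle, the antipodal quotient of the octahedron, and a hexagon coned from its center with opposite sides glued by translations. These tile the sphere, $\RP$ and the torus. Each has three vertices, and every triangle has one corner at each vertex. This property makes the valences equal, and it is preserved by connected sum along a triangle. So every $M$ has a $(3,0)$-tiling.

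\smallskip\noindent\textbf{Case $k=2$.}
For the sphere, $P+P'$ is a $(2,1)$-tiling. For $\RP$ we have $l\ge2$. The sum $U+2P+P'$ has valences $(11,7)$, and inserting one more $P$ along the loop at $b$ gives a $(2,2)$-tiling. Otherwise $\chi(M)$ is odd and negative, so $M$ is a sphere with $3+2j$ crosscaps for some $j\ge0$. It is tiled by $Q+2U'+j(U+U')$, in which both valences are $9+6j$.

\smallskip\noindent\textbf{Case $k=6$.}
Here $\chi(M)$ is negative and coprime to $6$, so $M$ is non-orientable and $d=6-\chi(M)$ is congruent to $\pm1$ modulo $6$. The sums
\[ U+P'+j(U+U')\qquad\text{and}\qquad Q+2P'+j(U+U') \]
have both valences equal to $5+6j$ and to $7+6j$, respectively. Choose the one with valence $d$. It has $h\ge1$ crosscaps and $q\in\{1,2\}$ monogons, and the complement of the centers of the monogons has fundamental group
\[ \langle x_1,\dots,x_h,c_1,\dots,c_q\mid x_1^2\cdots x_h^2\,c_1\cdots c_q\rangle . \]
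Map this onto $\mathbb{Z}/3$ by sending each $c_i$ to $1$, $x_1$ to $q$, and the other $x_i$ to $0$. In the resulting threefold branched cover each monogon lifts to a triangle. The cover is connected, and it is non-orientable because its degree is odd. It is tiled by triangles with six vertices of valence $d$, so its Euler characteristic is $6-3d+2d=\chi(M)$. Hence it is $M$.
\end{proof}

\section{Non-sharpness in the remaining cases}\label{three}

We first show that the bound is attained only in the cases covered by Theorem \ref{attained}.

\begin{lemma}\label{necessary}
If $\rk$ is attained, then $k$ divides $n$ and $6\chi$, and $(\chi,n,k)\ne(-1,2,2)$.
\end{lemma}

\begin{proof}
Let $r=\rk$. A norm argument, of a kind going back to Kronecker, shows that $\alpha$ and $\beta$ are not both rational multiples of $\pi$. If they were, we could write
\[ \xi=\frac1{\cosh r}=2\sin(\alpha/2)=\sin\beta \]
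both as $\zeta+\zeta^{-1}$ and as $(\omega+\omega^{-1})/2$, with $\zeta$ and $\omega$ roots of unity. The first form makes $\xi$ an algebraic integer, and the second puts all its conjugates in $[-1,1]$. Since $0<\xi<1$, its norm would be a nonzero integer of absolute value less than $1$.

Now fill in the cusps of a surface attaining the bound. Proposition \ref{bound} gives a tiling with $k$ vertices and $n$ monogons. A vertex with $i$ triangle corners and $l$ monogons satisfies
\[ i\alpha+2l\beta=2\pi . \]
Two different solutions $(i,l)$ cannot be proportional, so they would determine $\alpha$ and $\beta$ as rational multiples of $\pi$. Hence $(i,l)$ is the same at every vertex. Thus $n=kl$, and $ki=6k-6\chi-3n$ by \eqref{euler}. So $k$ divides $n$ and $6\chi$.

Finally suppose $(\chi,n,k)=(-1,2,2)$. There are four triangles, and each of the two vertices $a,b$ has one monogon and six triangle corners. The sides with both ends at $a$ are glued in pairs. The monogon at $a$ has one such side. A triangle has one or three if it has at least two corners at $a$, and otherwise none. So an odd number of the triangles have at least two corners at $a$. The numbers of corners at $a$ in the four triangles sum to $6$, so they are $(3,1,1,1)$ or $(0,2,2,2)$. Exchanging $a$ and $b$ if necessary, assume the former. Then the first triangle and the monogon at $a$ can be glued only to themselves and each other. This contradicts connectedness.
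\end{proof}

The construction for this triple in \cite{DeB} relies on a M\"obius band made of two triangles, with two boundary vertices and three corners at each (Example 3.11 there, with $g=1$). No such band exists, since an odd number of its interior sides would have both ends at a given vertex.

\begin{proposition}\label{limit}
If $\rk$ is sharp, then it is attained.
\end{proposition}

Together with Proposition \ref{bound}, Theorem \ref{attained} and Lemma \ref{necessary}, this gives the last main result.

\begin{theorem}\label{sharp}\Sharp\end{theorem}

To prove Proposition \ref{limit} we use the hyperbolic form of Deligne--Mumford compactness; see \cite[Ch.~IV, Prop.~5.1]{Hummel}.

\begin{compactness}
Let $(F_i)$ be a sequence of orientable hyperbolic surfaces of one topological type. After passing to a subsequence, there are an integer $c\ge0$, a possibly disconnected complete hyperbolic surface $G$ of finite area, and diffeomorphisms $\phi_i$ from $G$ onto the complement of $c$ disjoint simple closed geodesics in $F_i$, such that the pulled-back metrics converge to that of $G$, smoothly on compact sets.
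\end{compactness}

\begin{proof}[Proof of Proposition \ref{limit}]
Let $r=\rk$. Take surfaces $F_i$ with Euler characteristic $\chi$ and $n$ cusps, each packed by $k$ disks, with radii tending to $r$. We may assume that they are all orientable or all non-orientable.

In the orientable case, apply the compactness theorem. The limit $G$ has $n+2c$ cusps, and it has the same Euler characteristic and area as the $F_i$. Choose a compact set $K\subset G$ whose complement has less area than a disk of radius $r/2$. Since $\Area(\phi_i(K))\to\Area(K)$, every disk of the packing of $F_i$ meets $\phi_i(K)$ when $i$ is large. For large $i$ it therefore lies in $\phi_i(K')$, where $K'$ is the compact $3r$-neighborhood of $K$. Along a subsequence, the pulled-back packings thus converge to a packing of $G$ by $k$ disks of radius $r$. Applying Lemma \ref{area} to each component of $G$, and then \eqref{identity}, we get
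\[ -2\pi\chi=\Area(G)\ge kA+(n+2c)B=-2\pi\chi+2cB . \]
As $B>0$, this forces $c=0$. So $G$ is homeomorphic to the $F_i$, and it attains the bound.

In the non-orientable case, apply this argument to the orientation double covers, noting that $r_{2\chi,2n}^{2k}=r$. Their deck involutions pull back to involutions $\tau_i$ of the limit $G$. These preserve the pulled-back metrics and the sets of centers, which stay in $K'$. By the Arzel\`a--Ascoli theorem, a subsequence converges to an orientation-reversing isometric involution $\tau$ of $G$ that preserves the limit packing. If $\tau$ fixed a point $x$, then for large $i$ there would be a unique shortest path from $x$ to $\tau_i(x)$ in the $i$th metric. Its midpoint would be fixed by $\tau_i$, which is impossible. So $G$ is the orientation double cover of a hyperbolic surface $G/\tau$. This surface has Euler characteristic $\chi$, $n$ cusps, and a packing by $k$ disks of radius $r$.
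\end{proof}

\end{document}
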